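\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphprop}[alphthm]{Proposition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\Cz}{\mathcal C_0}
\newcommand{\sF}{\mathsf F}
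\newcommand{\sT}{\mathsf T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\asy}{\dashrightarrow}
\newcommand{\Cmax}{C^*_{\mathrm{max}}}
\newcommand{\Cm}[1]{C^*_{\mathrm{max},#1}}
\newcommand{\Cr}[1]{C^*_{\mathrm{red},#1}}
\newcommand{\Etop}{E^{\mathrm{top}}}
\newcommand{\hc}[1]{[\![#1]\!]}
\calclayout

\begin{document}

\title[The assembly map for essential crossed products]{A short construction of the assembly map for essential semigroup crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary construction of Mart\'inez's Baum-Connes assembly map for Fell bundles over inverse semigroups. The main step writes the cut-off projection of a proper action as a finite algebraic expression, using polynomials in Laplacians of finite graphs. One argument covers Hausdorff groupoids, non-Hausdorff groupoids, and actions that are proper only away from a set of ignored units. For groups we prove that the resulting map is that of Guentner, Higson and Trout. We also show that the original descent map needs a correction when units are ignored, and we supply it.
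\end{abstract}

\maketitle

\section{Introduction}

An assembly map turns a cycle on a proper space into a \(K\)-theory class of a crossed product. In \(E\)-theory \cite{CH,GHT} the recipe is simple. An equivariant asymptotic morphism induces an asymptotic morphism of crossed products, and one evaluates the latter on the projection defined by a cut-off function.

Mart\'inez \cite[Theorem F and Theorem 7.20]{M} extends this recipe to a Fell bundle \(\CB\) over an inverse semigroup \(S\). In order to include essential crossed products, the algebras \(\Cm{D_0}(\CB)\) and \(\Cr{D_0}(\CB)\) of \cite{M} ignore an invariant set \(D_0\) of points. Our purpose is to give a short and self-contained proof of that result.

\begin{alphthm}[cf.\ Theorems \ref{thm:assembly} and \ref{thm:groups}]\label{thm:A}
Let \(\CB\) be a Fell bundle over an \((S,X)\)-algebra, and let \(D_0\subseteq X\) be invariant. Let \(Y\) run over the \(S\)-compact spaces that are proper away from their ignored set \(D\). The composites
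\begin{equation}\label{eq:composite}
\begin{aligned}
E_{S,D_0}(\Cz(Y),\CB)&\xrightarrow{\text{descent}}E\big(\Cm{D}(S\ltimes Y),\Cm{D_0}(\CB)\big)\\
&\xrightarrow{[p_Y]\cdot}K_0(\Cm{D_0}(\CB))\longrightarrow K_0(\Cr{D_0}(\CB))
\end{aligned}
\end{equation}
and their suspensions define a homomorphism of abelian groups
\[
\mu_{D_0,\CB}\colon \Etop_\star(S,D_0;\CB)\to K_\star(\Cr{D_0}(\CB)).
\]
If \(\CB\) comes from an action of a countable group, then \(\mu_{\emptyset,\CB}\) is the assembly map of \cite{GHT}.
\end{alphthm}

The difficulty lies in the projection \(p_Y\). The groupoid \(S\ltimes Y\) need not be Hausdorff, so cut-off functions are in general discontinuous, and it is not clear that the usual formula for \(p_Y\) gives an element of the \(C^*\)-algebra. For \(D=\emptyset\) this was settled by Tu \cite[Section 6]{Tu}. He embeds the groupoid discontinuously in an auxiliary Hausdorff space and builds a continuous cut-off function on the closure of the unit space. The proof in \cite{M} studies the orbit space, constructs Borel projections in a double dual, and then refers to Tu's method, to be adapted to general \(D\). We replace all of this by one lemma on finite matrices, which yields the following.

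\begin{alphprop}[cf.\ Proposition \ref{prop:projection}]\label{prop:B}
The projection \(p_Y\) is a finite sum of monomials. It is unique up to homotopy and natural in \(Y\).
\end{alphprop}

The idea is as follows. Near a given point, properness leaves only boundedly many relevant arrows in each source fiber. These are the vertices of a connected graph, and only finitely many graphs occur. Hence a single polynomial in the Laplacian averages over all of them at once. Theorem \ref{thm:A} then follows from an index formula, with no need for an equivariant composition product or for gluing proper spaces.

The definitions in \cite{M} require some care. We take as cycles all the asymptotic morphisms for which the descent in \eqref{eq:composite} makes sense. This is no restriction if \(D=\emptyset\). In \cite[Definition 4.7]{M} cycles are instead required to be \emph{\(D_0\)-equivariant}, a condition on the unit fiber that is claimed to imply descent. Moreover, properness has two readings in \cite{M}: a strict one, and a wider one used in its examples. Theorem \ref{thm:A} allows the wider one. In both readings we include the compactness asserted in \cite[Lemma 8.4]{M}, without which \(p_Y\) need not exist. The next result says what happens if one keeps \(D_0\)-equivariance as the definition of a cycle.

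\begin{alphthm}[cf.\ Section \ref{sec:comparison}]\label{thm:C}
Define cycles and homotopies by \(D_0\)-equivariance, as in \cite{M}.
\begin{enumerate}
\item For strictly proper spaces there is an assembly homomorphism that is given by \eqref{eq:composite} on every cycle that descends.
\item Some cycles do not descend, even when \(S\) is finite and \(Y\) is compact.
\item For the wider class of proper spaces, \eqref{eq:composite} can take different values on homotopic cycles that both descend.
\end{enumerate}
\end{alphthm}

Thus \cite[Theorem F]{M} cannot be taken word for word. Theorem \ref{thm:A} and Theorem \ref{thm:C}(i) establish it for each of the two notions of properness, with descent corrected.

\medskip
\noindent\emph{Remark.}
The framework, the formula \eqref{eq:composite} and the normalization of cut-off functions are taken from \cite{M}, which follows \cite{BCH,GHT,Tu}. That averaging over a connected regular graph is a polynomial in its adjacency matrix is due to Hoffman \cite{H}. Laplacians are also the standard source of Kazhdan projections; see \cite{DW} for groupoids. Our treatment of groups uses the duality of Cohen and Montgomery \cite{CM}, whose bivariant forms are due to Baaj and Skandalis \cite{BS} and Popescu \cite{P}. No result of \cite{M} is used in the proofs.

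\medskip
Section \ref{sec:setup} fixes notation, and Section \ref{sec:proper} proves Proposition \ref{prop:B}. We construct the assembly map in Section \ref{sec:assembly} and identify it for groups in Section \ref{sec:groups}. Section \ref{sec:comparison}, on which nothing else depends, proves Theorem \ref{thm:C}.

\section{The dynamics and their crossed products}\label{sec:setup}

\subsection{Cross-sectional algebras}
Let \(S\) be an inverse semigroup and \(\CB=(B_s)_{s\in S}\) a saturated Fell bundle over a \(C^*\)-algebra \(B\); see \cite{BEM,E}. A \emph{representation} of \(\CB\) is a family of linear maps on the fibers that respects products, adjoints and the inclusions \(B_s\subseteq B_t\) for \(s\le t\). The algebra \(\Cmax(\CB)\) is universal for representations. It contains the fibers, whose span \(\CC_{\rm alg}(\CB)\) is dense, and it contains \(B\) non-degenerately. The weak conditional expectation \(P\colon\Cmax(\CB)\to B^{**}\) is given by \(P(b_s)=b_s1_s\), where \(1_s\) is the support of the ideal generated by the \(B_e\) with \(e\le s\) idempotent.

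As in \cite{M}, we assume that \(B\) is an \emph{\((S,X)\)-algebra}. That is, \(X\) is an \(S\)-space, not necessarily Hausdorff, and we are given an equivariant order preserving map \(\Phi\) from open subsets of \(X\) to ideals of \(B\). Put \(B_x=B/\Phi(X\setminus\overline{\{x\}})\). For an invariant set \(D_0\subseteq X\), let \(J_{D_0}\) be the common kernel of the maps \(B^{**}\to B_x^{**}\) with \(x\notin D_0\).

We call \(a\in\CC_{\rm alg}(\CB)\) \emph{null} if \(P(a^*a)\in J_{D_0}\). The algebra \(\Cm{D_0}(\CB)\) is the quotient of \(\Cmax(\CB)\) by the closed ideal generated by the null elements. Dividing instead by all \(a\in\Cmax(\CB)\) with \(P(a^*a)\in J_{D_0}\) gives the further quotient \(\Cr{D_0}(\CB)\).

For a nuclear \(C^*\)-algebra \(C\), let \(C\otimes\CB\) be the Fell bundle with fibers \(C\otimes B_s\subseteq C\otimes\Cmax(\CB)\). The following is standard.

\begin{lemma}\label{lem:tensor}
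The canonical surjection \(\Cmax(C\otimes\CB)\to C\otimes\Cmax(\CB)\) is an isomorphism.
\end{lemma}
\begin{proof}
Let \(\pi\) be a non-degenerate representation of the left hand side. Its restriction to \(C\otimes B\) gives a non-degenerate representation \(\rho\) of \(C\) with \(\rho(m)\pi(n\otimes b)=\pi(mn\otimes b)=\pi(m\otimes b)\rho(n)\) for \(b\in B_s\). For an approximate unit \((n_i)\) of \(C\), the bounded net \(\pi(n_i\otimes b)\) therefore converges strongly to an operator \(\sigma(b)\) with \(\sigma(b)\rho(n)=\pi(n\otimes b)=\rho(n)\sigma(b)\). Hence \(\sigma\) is a representation of \(\CB\) that commutes with \(\rho\), and \(\pi\) factors through the right hand side.
\end{proof}

\subsection{Actions on spaces}
Let \(S\) act on a locally compact Hausdorff space \(Y\), and let \(Y_s\) be the open domain of \(s\). We always assume that \(Y\) is \emph{\(S\)-compact}, meaning that \(Y=SK\) for some compact \(K\). In particular the domains cover \(Y\).

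The groupoid \(G=S\ltimes Y\) consists of the germs \([s,x]\) with \(x\in Y_s\). Here \([s,x]=[t,x]\) if \(se=te\) for an idempotent \(e\) with \(x\in Y_e\). Let \(G_x\) be the set of germs at \(x\), and identify \(x\) with the unit in \(G_x\). For \(g=[t,x]\) we write \(gx=tx\) and \(sg=[st,x]\).

The Fell bundle \(\Cz(Y)\) of the action has fibers \(\{v_sf:f\in C_0(Y_s)\}\), with product \((v_sf)(v_tk)=v_{st}(f\circ t)k\). We abbreviate \(\CC_{\rm alg}(\Cz(Y))\) to \(\CC[Y]\). By partitions of unity it contains \(C_c(Y)\). The regular representation on \(\ell^2(G_x)\) is
\[
\lambda_x(v_sf)\delta_g=f(gx)\,\delta_{sg},
\]
read as \(0\) if \(gx\notin Y_s\). Each \(a\in\CC[Y]\) defines a function on \(G\) by \(\lambda_x(a)\delta_x=\sum_{g\in G_x}a(g)\delta_g\), and the matrix of \(\lambda_x(a)\) is \((a(gh^{-1}))_{g,h\in G_x}\). This function may be discontinuous. However, its fiberwise sum
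\[
\varepsilon(a)(x)=\sum_{g\in G_x}a(g)
\]
always belongs to \(C_0(Y)\), because \(\varepsilon(v_sf)=f\).

Now let \(D\subseteq Y\) be any invariant set. Throughout, \(Z=Y\setminus D\) and \(G_Z=\bigcup_{x\in Z}G_x\). We write \(\Cm{D}(S\ltimes Y)\) for \(\Cm{D}(\Cz(Y))\). Since \(P(a^*a)(x)=\sum_{g\in G_x}|a(g)|^2\), for \(a\in\CC[Y]\) we have
\begin{equation}\label{eq:null}
a\text{ is null}\iff a|_{G_Z}=0\iff\lambda_x(a)=0\text{ for all }x\in Z.
\end{equation}
So an identity between elements of \(\CC[Y]\) holds in the \emph{maximal} algebra \(\Cm{D}(S\ltimes Y)\) as soon as it holds in the regular representations at points of \(Z\).

\section{Proper actions and the cut-off projection}\label{sec:proper}

\begin{definition}\label{def:proper}
We call \((Y,D)\) a \emph{proper pair} if for every compact \(L\subseteq Y\) there are a finite set \(F\subseteq S\) and compact sets \(C_t\subseteq Y_t\), for \(t\in F\), such that every arrow from \(L\cap Z\) to \(L\) has the form \([t,x]\) with \(t\in F\) and \(x\in C_t\).

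A \emph{map of pairs} \(h\colon(Y,D)\to(Y',D')\) is a proper continuous map with \(h^{-1}(Y'_s)=Y_s\), \(h(sx)=sh(x)\) and \(h(Z)\subseteq Z'\).
\end{definition}

In other words, the arrows from \(L\cap Z\) to \(L\) lie in a compact subset of \(G\). For \(D=\emptyset\) this is properness in the sense of \cite{Tu}. Points of \(D\) may have infinite isotropy.

Fix a proper pair. A \emph{weight} is a function \(0\le f\in C_c(Y)\) such that
\[
\nu_f(x)\coloneqq\sum_{g\in G_x}f(gx)^2\ge1\qquad\text{for all }x\in Z.
\]
The sum is finite by properness, and weights exist by \(S\)-compactness. As \(\nu_f\) is constant on orbits, \(c_f=f/\sqrt{\nu_f}\) is a \emph{cut-off function} on \(Z\): it vanishes off a compact subset of \(Y\) and satisfies \(\sum_{g\in G_x}c_f(gx)^2=1\).

\begin{proposition}\label{prop:projection}
For every weight \(f\), some element of \(\CC[Y]\) takes the value \(c_f(gx)c_f(x)\) at every \(g\in G_x\) with \(x\in Z\). Its image \(p_f\in\Cm{D}(S\ltimes Y)\) depends only on \(f\), and:
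\begin{enumerate}
\item \(p_f\) is a projection;
\item its homotopy class, denoted by \([p_Y]\), does not depend on \(f\);
\item a map of proper pairs \(h\colon(Y,D)\to(Y',D')\) induces a \(*\)-homomorphism \(h^*\colon\Cm{D'}(S\ltimes Y')\to\Cm{D}(S\ltimes Y)\), and \(h^*(p_f)=p_{f\circ h}\) for every weight \(f\) on \(Y'\).
\end{enumerate}
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{lem:average}
For every compact \(K\subseteq Y\) there is \(a\in\CC[Y]\) such that \(a(g)=a(x)\ge1\) whenever \(x\in K\cap Z\), \(g\in G_x\) and \(gx\in K\).
\end{lemma}
\begin{proof}
Take \(F\) and \((C_t)\) as in Definition \ref{def:proper} for a compact neighborhood \(L\) of \(K\). Fix \(y\in K\) and put \(T=\{t\in F:y\in C_t,\ ty\in K\}\). For \(t\in F\setminus T\) the compact set \(\{(tx,x):x\in C_t\}\) misses \(K\times\{y\}\). So all these sets miss \(V\times U\) for some open sets \(V\supseteq K\) and \(U\ni y\). After shrinking we have \(U\subseteq V\subseteq L\), and also \(U\subseteq Y_t\) and \(tU\subseteq V\) for \(t\in T\). Then
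\[
\Omega_x\coloneqq\{g\in G_x:gx\in V\}=\{[t,x]:t\in T\}\qquad\text{for }x\in U\cap Z.
\]
This set contains the unit \(x\) and has at most \(|T|\) elements.

Choose \(\chi\in C_c(U)\) equal to \(1\) near \(y\), and to \(0\) near each point \(ty\ne y\) with \(t\in T\). On some open neighborhood \(W\subseteq U\) of \(y\) we have \(\chi=1\) and \(\chi\circ t\in\{0,1\}\) for all \(t\in T\). Put
\[
d_t=v_t\chi-\chi\qquad\text{and}\qquad\Delta=\sum_{t\in T}d_td_t^*\in\CC[Y].
\]
For \(x\in W\cap Z\) and \(g\in G_x\) we have
\[
\lambda_x(d_t)\delta_g=\chi(gx)(\delta_{tg}-\delta_g).
\]
If \(\chi(gx)\neq0\), then \(gx\in U\), so \(g\) and \(tg\) lie in \(\Omega_x\), and hence \(\chi(gx)=1\). Thus \(\lambda_x(d_t)\) is an \(\Omega_x\times\Omega_x\) matrix with entries in \(\{0,\pm1\}\), extended by zero. The ranges of these matrices consist of vectors with coordinate sum \(0\), and they include all the vectors \(\delta_{[t,x]}-\delta_x\). The kernel of \(\lambda_x(\Delta)\) on \(\ell^2(\Omega_x)\) is the orthogonal complement of these ranges, so it consists of the constant functions.

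There are only finitely many matrices of size at most \(|T|\) with entries in \(\{0,\pm1\}\). Hence there is one polynomial \(R\) with \(R(0)=1\) that vanishes at the non-zero eigenvalues of \(\lambda_x(\Delta)\) for all \(x\in W\cap Z\). On \(\ell^2(\Omega_x)\), the operator \(R(\lambda_x(\Delta))\) is the orthogonal projection onto the constants.

Choose \(0\le\phi\in C_c(W)\) with \(\phi\ge|T|\) near \(y\), and let \(a_y=R(\Delta)\phi\in\CC[Y]\). For \(x\in Z\), the function \(a_y\) equals \(\phi(x)/|\Omega_x|\) on \(\Omega_x\) if \(x\in W\), and it vanishes on \(G_x\) otherwise. So it is a non-negative constant on \(\{g\in G_x:gx\in K\}\), and this constant is at least \(1\) for \(x\) in a neighborhood of \(y\). Cover \(K\) by finitely many of these neighborhoods and add up the corresponding \(a_y\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:projection}]
Apply Lemma \ref{lem:average} to a compact set \(K\supseteq\operatorname{supp}f\). The continuous function \(\varepsilon(f^2a)\) takes the value \(a(x)\nu_f(x)\ge1\) at \(x\in K\cap Z\). Therefore
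\begin{equation}\label{eq:formula}
f\cdot a\cdot\frac{f}{\max\{1,|\varepsilon(f^2a)|\}}\in\CC[Y]
\end{equation}
takes the value \(f(gx)f(x)/\nu_f(x)=c_f(gx)c_f(x)\) at \(g\in G_x\), for all \(x\in Z\). By \eqref{eq:null} these values determine its image \(p_f\).

(i) For \(x\in Z\), the representation \(\lambda_x\) sends \eqref{eq:formula} to the rank one projection onto the unit vector \((c_f(gx))_{g\in G_x}\). Now use \eqref{eq:null}.

(ii) Two weights \(f_0,f_1\) are joined by the weights \(((1-\tau)f_0^2+\tau f_1^2)^{1/2}\), \(\tau\in[0,1]\). We may use the same \(K\) and the same \(a=\sum v_sk_s\) for all of them. Since \(\varepsilon(f^2a)=\sum(f\circ s)^2k_s\), the expression \eqref{eq:formula} is norm continuous along this path.

(iii) The formula \(h^*(v_sk)=v_s(k\circ h)\) defines a morphism of Fell bundles. As \(h^{-1}(Y'_s)=Y_s\) for all \(s\), the map \([s,x]\mapsto[s,h(x)]\) is a bijection of source fibers, and \((h^*b)([s,x])=b([s,h(x)])\) for \(b\in\CC[Y']\). Hence \(h^*\) preserves null elements, \(\nu_{f\circ h}=\nu_f\circ h\) on \(Z\), and \(h^*(p_f)=p_{f\circ h}\).
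\end{proof}

\begin{remark}
No other cut-off function gives a projection in \(\CC[Y]\). Indeed, let \(c\ge0\) be a cut-off function, and suppose that \(b\in\CC[Y]\) satisfies \(b(g)=c(gx)c(x)\) on \(G_Z\). On \(Z\) we have \(\varepsilon(b)=c\sigma\), where \(\sigma(x)=\sum_{g\in G_x}c(gx)\ge1\) is constant on orbits. Take \(0\le\kappa\in C_c(Y)\) equal to \(1\) wherever \(c\neq0\). Then \(f=\kappa|\varepsilon(b)|\) is a weight with \(\nu_f=\sigma^2\) and \(c_f=c\).
\end{remark}

\section{Equivariant E-theory and the assembly map}\label{sec:assembly}

\subsection{Cycles and descent}
For a Banach space \(Q\), put \(Q_\fc=C_b([1,\infty),Q)/C_0([1,\infty),Q)\). An asymptotic morphism of \(C^*\)-algebras \(\psi\colon A\asy Q\) is a \(*\)-homomorphism \(A\to Q_\fc\). We write \(r\mapsto\psi_r(a)\) for a path representing \(\psi(a)\). An asymptotic morphism of Fell bundles \(\CA\asy\CB\) is a representation of \(\CA\) in \(\Cmax(\CB)_\fc\) that maps each \(A_s\) into \((B_s)_\fc\).

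Let \(\CK\) be the compact operators on a fixed infinite dimensional Hilbert space, and put \(\Sigma=C_0(\RR)\otimes\CK\). Then \(E(A,Q)\) is the group of homotopy classes of asymptotic morphisms \(\psi\colon\Sigma\otimes A\asy\Sigma\otimes Q\). We recall its pairing with \(K\)-theory \cite{CH,GHT}. If \(1+\beta\), with \(\beta\in\Sigma\), is the Bott unitary and \(p\in A\) is a projection, then
\begin{equation}\label{eq:pairing}
[p]\cdot[\psi]=[1+\psi_r(\beta\otimes p)]\in K_1(\Sigma\otimes Q)\cong K_0(Q)\qquad\text{for large }r.
\end{equation}
Homotopies of \(p\) or \(\psi\) give paths of invertibles, and orthogonal sums give block sums. So \eqref{eq:pairing} is homotopy invariant in both variables and additive in \(\psi\), with no separability assumption.

Let \((Y,D)\) be a proper pair. By Lemma \ref{lem:tensor}, every \(\varphi\colon\Sigma\otimes\Cz(Y)\asy\Sigma\otimes\CB\) integrates to a \(*\)-homomorphism
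\[
\widehat\varphi\colon\Sigma\otimes\Cmax(\Cz(Y))\to\big(\Sigma\otimes\Cm{D_0}(\CB)\big)_\fc.
\]

\begin{definition}\label{def:cycle}
We say that \(\varphi\) \emph{descends} if \(\widehat\varphi(n\otimes a)=0\) for all \(n\in\Sigma\) and all null \(a\in\CC[Y]\). Homotopies are defined in the same way, with \(C[0,1]\otimes\Sigma\) in place of \(\Sigma\) in the target. We let \(E_{S,D_0}(\Cz(Y),\CB)\) be the set of homotopy classes of asymptotic morphisms that descend.
\end{definition}

The condition is necessary and sufficient for \(\widehat\varphi\) to factor through \(\Sigma\otimes\Cm{D}(S\ltimes Y)\). The descent map in \eqref{eq:composite} is \([\varphi]\mapsto[\widehat\varphi]\).

Orthogonal sum makes \(E_{S,D_0}(\Cz(Y),\CB)\) an abelian group, with inverses given by reflecting \(\RR\) in the target. Indeed, the usual homotopies for the group axioms \cite[Chapter 6]{GHT} compose a tuple \((\varphi_1,\dots,\varphi_k)\) with \(\theta\otimes{\rm id}\), for a \(*\)-homomorphism \(\theta\colon\Sigma^{\oplus k}\to C[0,1]\otimes\Sigma\). Such a composition preserves both the fibers and the condition in Definition \ref{def:cycle}. Descent is clearly additive. A map of pairs \(h\) gives a homomorphism \(h_*[\varphi]=[\varphi\circ({\rm id}\otimes h^*)]\), since \(h^*\) preserves null elements.

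\subsection{The assembly map}

\begin{definition}\label{def:etop}
We put
\[
\Etop_0(S,D_0;\CB)=\Big(\bigoplus_{(Y,D)}E_{S,D_0}(\Cz(Y),\CB)\Big)\Big/\langle\xi-h_*\xi\rangle .
\]
Here \((Y,D)\) runs over the second countable proper pairs, with \(D=\emptyset\) if \(D_0=\emptyset\), and \(h\) runs over the maps of pairs. We also put \(\Etop_1(S,D_0;\CB)=\Etop_0(S,D_0;C_0(\RR)\otimes\CB)\).
\end{definition}

\begin{remark}
In \cite{M} one identifies \(\xi_1\) and \(\xi_2\) whenever \(h_{1*}\xi_1=h_{2*}\xi_2\), which generates the same subgroup. There \(D\) is the part of \(Y\) lying over \(D_0\). The proof below applies unchanged to any set of proper pairs and maps, so it covers this choice. Second countability only serves to make the pairs a set, up to isomorphism.
\end{remark}

\begin{theorem}\label{thm:assembly}
The composites \eqref{eq:composite} define a homomorphism
\[
\mu_{D_0,\CB}\colon\Etop_\star(S,D_0;\CB)\to K_\star(\Cm{D_0}(\CB))\to K_\star(\Cr{D_0}(\CB)).
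\]
\end{theorem}
\begin{proof}
By \eqref{eq:pairing}, the first two arrows of \eqref{eq:composite} compose to the homomorphism
\[
\mu_Y[\varphi]=[1+\widehat\varphi_r(\beta\otimes p_f)]\in K_0(\Cm{D_0}(\CB)).
\]
It does not depend on the weight \(f\), by Proposition \ref{prop:projection}(ii). If \(h\colon(Y,D)\to(Y',D')\) is a map of pairs and \(f\) is a weight on \(Y'\), then Proposition \ref{prop:projection}(iii) gives
\[
\mu_{Y'}(h_*[\varphi])=[1+\widehat\varphi_r(\beta\otimes h^*p_f)]=[1+\widehat\varphi_r(\beta\otimes p_{f\circ h})]=\mu_Y[\varphi].
\]
Thus \(\bigoplus\mu_Y\) kills the relations of Definition \ref{def:etop}, which settles degree \(0\).

For degree \(1\), apply this to \(C_0(\RR)\otimes\CB\). Evaluation at a point of \(\RR\) commutes with \(P\) and with passage to the fibers over \(X\), so it preserves null elements. We therefore have a canonical map \(\Cm{D_0}(C_0(\RR)\otimes\CB)\to C_0(\RR)\otimes\Cm{D_0}(\CB)\), and \(K_0\) of its target is \(K_1(\Cm{D_0}(\CB))\).
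\end{proof}

\section{Application to actions of groups}\label{sec:groups}

Let \(S=\Gamma\) be a countable group, let \(X\) be a point, and let \(D_0=\emptyset\). Proper pairs are then the usual proper \(\Gamma\)-compact spaces. The only null element is \(0\), so every asymptotic morphism descends. For a \(\Gamma\)-algebra \(A\), let \(\sF A=(Au_g)_{g\in\Gamma}\) be its Fell bundle, so that \(\Cmax(\sF A)=A\rtimes_{\max}\Gamma\).

We recall the classical map from \cite[Chapters 6 and 10]{GHT}. Put \(\CH=\ell^2(\mathbb N)\otimes\ell^2(\Gamma)\) and \(A'=C_0(\RR)\otimes\CK(\CH)\otimes A\), with the diagonal action. For separable \(A\), the group \(E_\Gamma(A,B)\) is the set \(\hc{A',B'}\) of homotopy classes of equivariant asymptotic morphisms. The assembly map is defined on \(\varinjlim E_\Gamma(C_0(Y),B)\), where \(Y\) runs over the \(\Gamma\)-compact subsets of a universal proper space \(\underline E\Gamma\), which we take metrizable. It is descent followed by pairing with the projection of a continuous cut-off function, and then by the regular representation. We take \(\CK=\CK(\CH)\) in Section \ref{sec:assembly}.

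\begin{theorem}\label{thm:groups}
There is an isomorphism \(\varinjlim E_\Gamma(C_0(Y),B)\cong\Etop_0(\Gamma,\emptyset;\sF B)\) that carries the classical assembly map to \(\mu_{\emptyset,\sF B}\). The same holds in degree \(1\).
\end{theorem}

A morphism \(\sF A\to\sF B\) need not come from an equivariant map, since it may involve a cocycle. The next lemma shows that this makes no difference in \(E\)-theory. For a unitary representation \(U\) on \(H\) we use the isomorphism
\begin{equation}\label{eq:untwist}
\sF(A\otimes\CK(H))\cong\sF A\otimes\CK(H),\qquad(a\otimes k)u_g\mapsto au_g\otimes kU_g.
\end{equation}
In particular \(\sF A'\cong\Sigma\otimes\sF A\).

\begin{lemma}\label{lem:duality}
The map \(\sF\colon\hc{A',B'}\to\hc{\sF A',\sF B'}\), where \((\sF\psi)(au_g)=\psi(a)u_g\), is bijective.
\end{lemma}
\begin{proof}
For a Fell bundle \(\CA\) over \(\Gamma\), let \(\sT\CA\subseteq\Cmax(\CA)\otimes\CK(\ell^2\Gamma)\) be the closed span of the spaces \(A_{g^{-1}h}\otimes e_{g,h}\). The group acts on it by left translation of both indices. Asymptotic morphisms can be applied entrywise to the \(C^*\)-algebras of finite matrices, whose union is dense in \(\sT\CA\). So \(\sT\) acts on asymptotic morphisms and on their homotopies, and we obtain
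\[
\hc{A',B'}\xrightarrow{\sF}\hc{\sF A',\sF B'}\xrightarrow{\sT}\hc{\sT\sF A',\sT\sF B'}\xrightarrow{\sF}\hc{\sF\sT\sF A',\sF\sT\sF B'}.
\]
It suffices to show that \(\sT\sF\) is bijective and that \(\sF\sT\) is injective. Then the middle arrow is bijective, and hence so is the first.

The map \(a\otimes e_{g,h}\mapsto u_g^*au_h\otimes e_{g,h}\) is a natural equivariant isomorphism \(A\otimes\CK(\ell^2\Gamma)\cong\sT\sF A\). Consider the natural corner inclusions
\[
A'\longrightarrow A'\otimes\CK(\CC\oplus\ell^2\Gamma)\longleftarrow A'\otimes\CK(\ell^2\Gamma).
\]
By Fell absorption they are induced by equivariant isometries between copies of \(\CH\). Every equivariant isometry of \(\CH\) is joined to the identity by a strongly continuous path of equivariant isometries \cite[Chapter 6]{GHT}. So both inclusions are equivariant homotopy equivalences, and likewise for \(B'\). By naturality \(\sT\sF\) is bijective.

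Next, \(\eta(a_g)=(a_g\otimes e_{1,g})u_g\) defines a morphism \(\eta\colon\CA\to\sF\sT\CA\), and \((\sF\sT\varphi)\circ\eta=\eta\circ\varphi\) for every asymptotic morphism \(\varphi\). For \(\CA=\sF B'\), the isomorphism above and \eqref{eq:untwist} turn \(\eta\) into the corner inclusion \(b\mapsto b\otimes e_{1,1}\) of \(\sF B'\) in \(\sF B'\otimes\CK(\ell^2\Gamma)\). This is a homotopy equivalence, because \(\sF B'\cong\Sigma\otimes\sF B\) has \(\CK\) as a tensor factor. Hence \(\sF\sT\) is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Lemma \ref{lem:duality} and \eqref{eq:untwist} give bijections \(E_\Gamma(C_0(Y),B)\to E_{\Gamma,\emptyset}(\Cz(Y),\sF B)\), which are additive and natural in \(Y\). They respect descent, since \(\widehat{\sF\psi}=\psi\rtimes_{\max}\Gamma\). The sum defining \(\nu_f\) is now locally finite, so \(c_f\) is continuous and \(p_f=\sum_gc_fu_gc_f\) is the classical projection. Thus the two assembly maps agree on each \(Y\).

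It remains to compare the two limits. Every proper \(\Gamma\)-compact \(Y\) maps equivariantly to \(\underline E\Gamma\), uniquely up to equivariant homotopy \cite{BCH}. Such maps and homotopies have \(\Gamma\)-compact images, and equivariant maps between proper \(\Gamma\)-compact spaces are proper. Pushing forward therefore gives a well defined map from \(\Etop_0(\Gamma,\emptyset;\sF B)\) to the limit over subsets of \(\underline E\Gamma\). The relations \(\xi=h_*\xi\) show that it is inverse to the obvious map in the other direction. For degree \(1\), replace \(B\) by \(C_0(\RR)\otimes B\).
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Comparison with the original definitions}\label{sec:comparison}

\subsection{Properness}
In \cite[Definition 6.1]{M}, the elements \(s\) with \(s(L\setminus D)\cap L\ne\emptyset\) must agree locally with members of a finite set, subject to a closure condition on domains. According to \cite[Lemma 8.4]{M} this amounts to Tu's properness when \(D=\emptyset\), so we read the closure condition as providing the compact sets \(C_t\) of Definition \ref{def:proper}.

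This compactness is needed. Let \(S\) consist of the restrictions to open sets of the identity of \(Y=[0,1]\times\{0,1\}\) and of the flip of \((0,1]\times\{0,1\}\). Two elements account for all germs, and the closure condition can be met point by point. The groupoid is Hausdorff, so a cut-off projection in its \(C^*\)-algebra would make \(c^2\) continuous. But \(c(x,0)^2+c(x,1)^2\) equals \(1\) for \(x>0\) and \(2\) for \(x=0\).

It remains to decide which germs of such an \(s\) have to be covered. In \cite[Example 6.4]{M} only germs at points outside \(D\) count, as in Definition \ref{def:proper}. The wording of \cite[Definition 6.1]{M} also includes points of \(D\). Accordingly, we call \((Y,D)\) \emph{strictly proper} if \(F\) and \((C_t)\) can be chosen to cover all germs \([s,x]\) with \(x,sx\in L\) and \(s(L\setminus D)\cap L\ne\emptyset\).

In that case \((Y,D^\circ)\) is a proper pair, where \(D^\circ=Y\setminus\overline Z\) is the interior of \(D\). Indeed, let \(L'\) be a compact neighborhood of \(L\). If \(x\in L\cap\overline Z\) and \(sx\in L\), then \(s(L'\setminus D)\cap L'\neq\emptyset\), so the family chosen for \(L'\) covers \([s,x]\).

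\subsection{Equivariance}
An asymptotic morphism \(\varphi\colon\CA\asy\CB\) restricts to \(\varphi_1\colon A\to B_\fc\). It is \emph{\(D_0\)-equivariant} in the sense of \cite[Definition 4.7]{M} if \(\varphi_1^{**}\) maps \(J_{D_0}\subseteq A^{**}\) into the constant copy of \(J_{D_0}\subseteq B^{**}\) in \((B_\fc)^{**}\). For \(A=C_0(Y)\), the first of these ideals is the one determined by the ignored set \(D\).

\begin{lemma}\label{lem:open}
If \(D\subseteq Y\) is open, then every null element lies in the closed ideal \(I\subseteq\Cmax(\Cz(Y))\) generated by \(C_0(D)\). In particular, if \(D=\emptyset\) then every asymptotic morphism descends.
\end{lemma}
\begin{proof}
Let \(\sum_{s\in F}v_sf_s\) be null, and regard \(f=(f_s)\) as an element of \(C_0(Y,\CC^F)\). The tuples \(k\in\bigoplus_{s\in F}C_0(Y_s)\) with \(\sum v_sk_s\in I\) form a closed \(C_0(Y)\)-module \(M\). By partitions of unity, it suffices to find for each \(y\in Y\) some \(k\in M\) with \(k(y)=f(y)\).

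If \(y\in D\), multiply \(f\) by a bump function supported in \(D\). If \(y\notin D\), then the numbers \(f_s(y)\) add up to \(0\) over each class of elements with the same germ at \(y\). So \(f(y)\) is a linear combination of vectors \(\delta_s-\delta_t\) with \([s,y]=[t,y]\). Each of these is the value at \(y\) of a tuple in \(M\), because \(v_s\phi-v_t\phi=0\) for all \(\phi\) supported close enough to \(y\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Let \((Y,D)\) be strictly proper, and let \(\varphi\colon\Sigma\otimes\Cz(Y)\asy\Sigma\otimes\CB\) be \(D_0\)-equivariant. Any \(b\in\Sigma\otimes C_0(D^\circ)\) vanishes off the ignored set, so \(\varphi_1(b)\) lies in the constant copy of \(J_{D_0}\). Recall that \(C\cap C_1^{**}=C_1\) for any inclusion of \(C^*\)-algebras \(C_1\subseteq C\). Hence \(\varphi_1(b)\) is a constant in \((\Sigma\otimes B)\cap J_{D_0}\). Its matrix entries at each point of \(\RR\) lie in \(B\cap J_{D_0}\). They vanish in \(\Cm{D_0}(\CB)\), since their products with each idempotent fiber \(B_e\) are null.

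Thus \(\widehat\varphi\) kills \(\Sigma\otimes C_0(D^\circ)\). By Lemma \ref{lem:open}, \(\varphi\) descends for the proper pair \((Y,D^\circ)\), and the same holds for homotopies. A map of pairs remains one when both ignored sets are replaced by their interiors. So the group of \cite{M} maps homomorphically to that of Definition \ref{def:etop}, and we compose with \(\mu_{D_0,\CB}\).

Finally, the quotient map \(\Cm{D^\circ}(S\ltimes Y)\to\Cm{D}(S\ltimes Y)\) sends \(p_f\) to \(p_f\). So the result agrees with \eqref{eq:composite} whenever \(\varphi\) descends for \((Y,D)\).
\end{proof}

\subsection{Two counterexamples}
The following examples prove parts (ii) and (iii) of Theorem \ref{thm:C}. In both of them \(X=Y\) and \(D=D_0\), and \(\varphi_1\) is a \(C(X)\)-linear \(*\)-homomorphism that does not depend on \(r\). Such a map commutes with passage to the fibers over \(X\), so \(\varphi\) is \(D_0\)-equivariant.

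\begin{example}
Let \(S=\ZZ/2\sqcup\{0\}\) act by identity maps on \(Y=[0,1]\), where the adjoined zero has domain \([0,1)\). With \(D=\{1\}\) this action is strictly proper. If \(u\in\CC[Y]\) is the generator of \(\ZZ/2\), then \(1-u\) is null. Let \(C\) be the \(C^*\)-algebra on \(L^2(0,\infty)\) generated by the compact operators and \(C_0[0,\infty)\), and let \(\CB=C\otimes\Cz(Y)\). Then \(\Cm{D}(\CB)=C\otimes C[0,1]\).

Define \(\psi\colon\Sigma\to\Sigma\otimes C_0[0,\infty)\subseteq\Sigma\otimes C\) by \(\psi(n)(\sigma,t)=n(|\sigma|+t)\). For \(x>1-1/r\), let \(\pi_r(x)\) be the rank one projection onto the indicator function of \([\theta,\theta+1/r]\), where \(\theta=(x-1+1/r)^{-1}-r\). Put \(\pi_r(x)=0\) otherwise. As \(\theta\to\infty\) when \(x\) decreases to \(1-1/r\), the product \(\psi(n)\pi_r(x)\) is norm continuous in \((r,x)\). Moreover \([\psi(n),\pi_r]\to0\), and \(f\pi_r\to0\) for \(f\in C_0[0,1)\), both uniformly in \(x\). Hence
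\[
\varphi_r(n\otimes f)=\psi(n)f,\qquad\varphi_r(n\otimes uf)=\psi(n)(1-2\pi_r)uf
\]
is an asymptotic morphism. We have \(\widehat\varphi_r(n\otimes(1-u))=2\psi(n)\pi_r\). Evaluating at \(x=1\) shows that this does not tend to \(0\) if \(n(0)\ne0\). So \(\varphi\) does not descend, contrary to \cite[Propositions 4.6(iii) and 7.11]{M}.
\end{example}

\begin{example}
Let \(S=\ZZ\sqcup\ZZ/2\), with mixed products computed in \(\ZZ/2\). Let \(\ZZ\) act by the identity of \(Y=\CC\cup\{\infty\}\), and \(\ZZ/2\) by the identity of \(\CC\). With \(D=\{\infty\}\) this is a proper pair. Put \(\CB=M_2\otimes\Cz(Y)\), and let \(u\in\CC[Y]\) be the generator of \(\ZZ\). The element \(u^2-1\) is null and \(\CC\) is dense in \(Y\), so
\[
\Cm{D}(S\ltimes Y)=C(Y)\otimes C^*(\ZZ/2),\qquad\Cm{D}(\CB)=\Cr{D}(\CB)=M_2\otimes C(Y)\otimes C^*(\ZZ/2).
\]
The weight \(1\) gives the projection \((1+u)/2\).

A projection \(k\in C(Y,M_2)\) defines a morphism \(\varphi^k\colon\Cz(Y)\to\CB\) by \(u^mf\mapsto e^{\pi imk}u^mf\). After tensoring with \(\Sigma\), it descends. Its image under \eqref{eq:composite} is \([(1+(1-2k)u)/2]\), whose component at \(u=-1\) is \([k]\in K^0(Y)\). Let \(q(z)\) be the projection onto \(\CC(1,z)\), so that \(q\in C(Y,M_2)\) is the Bott projection. Then \(\varphi^q\) and \(\varphi^{q(0)}\) have different images.

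Now choose \(\chi_r\in C_c(\CC,[0,1])\), norm continuous in \(r\) and equal to \(1\) for \(|z|\le r\). Define self-adjoint elements \(k_r\in C([0,1]\times Y,M_2)\) by
\[
k_r(\tau,z)=\chi_r(z)\,q(\tau z)+(1-\chi_r(z))\big((1-\tau)q(0)+\tau q(z)\big).
\]
Put \(\varphi_r(u^mf)=e^{\pi imk_r}u^mf\), using \(m\in\{0,1\}\) on the fibers over \(\ZZ/2\). The relations among the fibers over \(\ZZ\) hold exactly. The others hold asymptotically: \(k_r\) is a projection for \(|z|\le r\), so \((e^{2\pi ik_r}-1)f\to0\) for \(f\in C_0(\CC)\). After tensoring with \(\Sigma\), this is a \(D_0\)-equivariant homotopy from \(\varphi^{q(0)}\) to \(\varphi^q\). Thus \eqref{eq:composite} is not invariant under such homotopies.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS} S.~Baaj and G.~Skandalis, \emph{\(C^*\)-alg\`ebres de Hopf et th\'eorie de Kasparov \'equivariante}, \(K\)-Theory \textbf{2} (1989), 683--721.

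\bibitem{BCH} P.~Baum, A.~Connes and N.~Higson, \emph{Classifying space for proper actions and \(K\)-theory of group \(C^*\)-algebras}, Contemp. Math. \textbf{167} (1994), 240--291.

\bibitem{BEM} A.~Buss, R.~Exel and R.~Meyer, \emph{Reduced \(C^*\)-algebras of Fell bundles over inverse semigroups}, Israel J. Math. \textbf{220} (2017), 225--274.

\bibitem{CM} M.~Cohen and S.~Montgomery, \emph{Group-graded rings, smash products, and group actions}, Trans. Amer. Math. Soc. \textbf{282} (1984), 237--258.

\bibitem{CH} A.~Connes and N.~Higson, \emph{D\'eformations, morphismes asymptotiques et \(K\)-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 101--106.

\bibitem{DW} C.~Dell'Aiera and R.~Willett, \emph{Topological property (T) for groupoids}, arXiv:1811.07085.

\bibitem{E} R.~Exel, \emph{Noncommutative Cartan subalgebras of \(C^*\)-algebras}, New York J. Math. \textbf{17} (2011), 331--382.

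\bibitem{GHT} E.~Guentner, N.~Higson and J.~Trout, \emph{Equivariant \(E\)-theory for \(C^*\)-algebras}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~703.

\bibitem{H} A.~J.~Hoffman, \emph{On the polynomial of a graph}, Amer. Math. Monthly \textbf{70} (1963), 30--36.

\bibitem{M} D.~Mart\'inez, \emph{A Baum-Connes assembly map for essential semigroup crossed products}, arXiv:2606.24502 (2026).

\bibitem{P} R.~Popescu, \emph{Coactions of Hopf-\(C^*\)-algebras and equivariant \(E\)-theory}, arXiv:math/0410023.

\bibitem{Tu} J.-L.~Tu, \emph{Non-Hausdorff groupoids, proper actions and \(K\)-theory}, Doc. Math. \textbf{9} (2004), 565--597.

\end{thebibliography}

\end{document}
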